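# A short proof of Positselski's equivalence for pseudo-dualizing complexes of bicomodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski proved that a pseudo-dualizing complex of bicomodules induces equivalences between the conventional and absolute derived categories of corresponding classes of comodules and contramodules. We give a short direct proof. Truncating the cobar and bar resolutions produces two bounded complexes of exact functors. That they are mutually inverse can be checked on single objects, where it follows by dimension shifting.

## 1. The theorem

Let $C$ and $D$ be coassociative counital coalgebras over a field $k$. Let $\mathsf A$ be the category of left $C$-comodules and $\mathsf B$ the category of left $D$-contramodules. A comodule $N$ is *quasi-finite* ("quasi-finitely cogenerated" in [P1]) if the space of comodule maps $M\to N$ is finite-dimensional for every finite-dimensional comodule $M$.

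A bounded complex $L$ of $C$-$D$-bicomodules is *pseudo-dualizing* if the following two conditions hold.

- There are quasi-isomorphisms $u\colon L\to I$ of complexes of right $D$-comodules and $u'\colon L\to I'$ of complexes of left $C$-comodules, where $I$ and $I'$ are bounded below complexes of quasi-finite injectives.
- The homothety maps $C^*\to\operatorname{Hom}_D(L,I)$ and $D^*\to\operatorname{Hom}_C(L,I')$ are quasi-isomorphisms.

Fix such an $L$, and put
$$\Psi=\operatorname{Hom}_C(L,-),\qquad \Phi=L\odot_D-,$$
where $\odot_D$ is the contratensor product. Let $\mathsf E\subset\mathsf A$ and $\mathsf F\subset\mathsf B$ be full subcategories satisfying the following conditions for some integers $l_1,l_2$.

- **(I)** $\mathsf E$ contains the injectives and is closed under extensions and cokernels of monomorphisms.
- **(II)** $\mathsf F$ contains the projectives and is closed under extensions and kernels of epimorphisms.
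- **(III)** For $E\in\mathsf E$, the object $\mathbf R\Psi(E)$ of the derived category of $\mathsf B$ is represented by a complex over $\mathsf F$ in degrees $[-l_2,l_1]$.
- **(IV)** For $F\in\mathsf F$, the object $\mathbf L\Phi(F)$ of the derived category of $\mathsf A$ is represented by a complex over $\mathsf E$ in degrees $[-l_1,l_2]$.

Both subcategories carry the inherited exact structure. They need not be closed under summands, infinite sums or products.

**Theorem** (Positselski [P1, Theorem 5.2]). *For each symbol $\star=\mathrm b,+,-,\varnothing,\mathrm{abs}+,\mathrm{abs}-,\mathrm{abs}$ there is a triangulated equivalence*
$$\mathbf D^\star(\mathsf E)\simeq\mathbf D^\star(\mathsf F),$$
*given by mutually inverse derived functors of $\operatorname{Hom}_C(L,-)$ and $L\odot_D-$.*

### Previous work

The case of a dedualizing complex over cocoherent coalgebras is [P4, Theorem 3.6]. The only proof of the general theorem that I know is the one in [P1]. It first treats injective comodules and projective contramodules, using a duality theory for quasi-finite objects. It then invokes Appendix A of [P2], which extends [P3, Appendix B], for three further steps:

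1. constructing the derived functors on $\mathbf D^\star$ (Sections A.2–A.3);
2. proving that they are adjoint (Section A.4);
3. reducing the equivalence to the bounded case (Theorem A.7).

The introduction of [P2] calls this appendix "rather long and complicated". The recent version for torsion modules [P5] follows the same plan.

### What is new

The statement is Positselski's; the contribution here is the proof. Let $J$ and $P$ be the cobar and bar resolutions, and let $n$ be large. We show that
$$T=\tau_{\ge -n}\,P\,\tau_{\le n}\,\Psi J,\qquad S=\tau_{\le n}\,J\,\tau_{\ge -n}\,\Phi P$$
are **bounded complexes of exact functors** $\mathsf E\to\mathsf F$ and $\mathsf F\to\mathsf E$. We then write down quasi-isomorphisms of complexes of functors
$$ST\longrightarrow\tau_{\le 2n}JJ\longleftarrow\mathrm{Id}_{\mathsf E},\qquad TS\longleftarrow\tau_{\ge -2n}PP\longrightarrow\mathrm{Id}_{\mathsf F}.$$

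Thus one explicit pair of DG functors gives all seven equivalences. Step 1 becomes a formula, step 2 is not needed, and step 3 is replaced by a finite filtration (Lemma 1). The proof uses no result of [P1]–[P5]. It does use the ground field, so it does not replace the appendix of [P2] for arbitrary exact categories.

Several ingredients are borrowed. The pattern of resolving, applying the functor, truncating and resolving again is Positselski's [P2, P3]. Truncating an exact functorial resolution is a classical device, used for example by Deligne to construct $f^!$ [De, §3.1]. Lemma 3 is essentially [P1, Lemma 4.2]. We reprove it with the same resolutions, replacing the duality theory by a computation on finite-dimensional subcomodules in the spirit of Takeuchi [Ta].

Sections 2–4 contain the proof of the equivalence. Section 5 checks that $T$ and $S$ have the universal property of derived functors, and recovers the main diagram of [P1].

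## 2. Conventions

**Comodules and contramodules.** We use only the following basic facts; see [P7, §§1.1–1.2, 3.1]. The letter $V$ denotes a vector space.

- Every comodule is the directed union of its finite-dimensional subcomodules.
- The injective comodules are the summands of the cofree ones $C\otimes V$, and $\operatorname{Hom}_C(M,C\otimes V)=\operatorname{Hom}_k(M,V)$.
- For a right $D$-comodule $N$, the space $\operatorname{Hom}_k(N,V)$ is a contramodule. The projective contramodules are the summands of the free ones $\operatorname{Hom}_k(D,V)$. Hence $\operatorname{Hom}_k(N,V)$ is projective when $N$ is injective.
- $M\odot_DY$ is the coequalizer of the two maps $M\otimes\operatorname{Hom}_k(D,Y)\rightrightarrows M\otimes Y$ given by the coaction and the contraaction. One has $M\odot_D\operatorname{Hom}_k(D,V)=M\otimes V$.
- $\Phi$ is left adjoint to $\Psi$, both on complexes and on homotopy categories.

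**Derived categories.** For an exact category $\mathsf X$, the category $\mathbf D^\star(\mathsf X)$ is the Verdier quotient of the homotopy category $\mathbf K^\star(\mathsf X)$ of suitably bounded complexes by a thick subcategory. We call the objects of that subcategory *negligible*.

For $\star=\mathrm b,+,-,\varnothing$, these are the complexes homotopy equivalent to a splice of short exact sequences in $\mathsf X$. For the absolute symbols, they form the thick subcategory generated by totalizations of short exact sequences of complexes. We need two properties, common to all cases:

- an exact functor, applied termwise, preserves negligible complexes;
- a termwise extension of negligible complexes is negligible, because the totalization of a short exact sequence of complexes is negligible.

**Complexes of functors.** Let $U$ be a complex of additive functors and $X$ a complex. We write $UX$ for the total complex of $U^i(X^j)$, with differential $d_U+(-1)^iU^i(d_X)$. We use this only when $U$ or $X$ is bounded, or both are bounded on the same side, so all sums are finite. Composites $UU'$ are defined in the same way, and $(UU')X=U(U'X)$.

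In particular, $\Phi$ and $\Psi$ are bounded complexes of functors. The signs $(-1)^{ij}$ identify $\Psi X$ with the usual Hom complex.

A morphism $U\to U'$ is a *quasi-isomorphism* if it is one on every single object, cohomology being taken in $\mathsf A$ or $\mathsf B$. The usual double complex argument gives:

$(*)$ If $U\to U'$ is a quasi-isomorphism, so is $UX\to U'X$, provided that $X$ is bounded or that $U,U',X$ are bounded on the same side.

The canonical truncations $\tau_{\le m}U$ and $\tau_{\ge m}U$ are also formed on single objects, **before** any complex is substituted.

## 3. Three lemmas

Condition (I) and induction from the left give the following observation.

$(**)$ If $0\to X^a\to\dots\to X^b\to0$ is exact in $\mathsf A$ and $X^i\in\mathsf E$ for $i<b$, then all its cocycle objects, including $X^b$, lie in $\mathsf E$.

The dual statement holds for $\mathsf F$.

**Lemma 1.** *Let $\mathsf X,\mathsf Y\in\{\mathsf A,\mathsf B,\mathsf E,\mathsf F\}$. A bounded complex $U$ of exact functors $\mathsf X\to\mathsf Y$ induces a triangulated functor $\mathbf D^\star(\mathsf X)\to\mathbf D^\star(\mathsf Y)$. A quasi-isomorphism of such complexes induces an isomorphism of triangulated functors.*

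*Proof.* The assignment $X\mapsto UX$ is a DG functor preserving each boundedness condition, so it induces a triangulated functor of homotopy categories. The complex $UX$ has a finite filtration with quotients $U^i(X)[-i]$. Hence it is negligible if $X$ is.

Let $W$ be the cone of a quasi-isomorphism $U\to U'$. By $(**)$ or its dual, the cocycle functors $Z^i$ of $W$ take values in $\mathsf Y$. The subcomplexes $\tau_{\le i}W$ form a finite filtration of $W$ with quotients $(Z^i\xrightarrow{\mathrm{id}}Z^i)$. So for any complex $X$, the complex $WX$ has a finite filtration by complexes over $\mathsf Y$ whose quotients are contractible complexes over $\mathsf Y$. Thus $WX$, which is the cone of $UX\to U'X$, is negligible. ∎

**Lemma 2.**

(a) *Let $U$ be a complex of exact functors from an exact category to an abelian category, with $H^{m+1}U=0$. Then $\tau_{\le m}U$ is a complex of exact functors.*

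(b) *Let $X$ be a bounded below complex of injective comodules. Suppose that $X$ is isomorphic in $\mathbf D(\mathsf A)$ to a bounded complex $Y$ over $\mathsf E$ that vanishes in degrees $>m$. Then $\tau_{\le m}X$ is a complex over $\mathsf E$.*

*The dual statements hold for $\tau_{\ge-m}$, projective contramodules and $\mathsf F$.*

*Proof.* (a) A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
$$0\to Z^mU(M')\to Z^mU(M)\to Z^mU(M'')\to H^{m+1}U(M')=0.$$

(b) Since $X$ is a bounded below complex of injectives, there is an actual quasi-isomorphism $Y\to X$. It factors through $\tau_{\le m}X$. The cone of $Y\to\tau_{\le m}X$ is bounded and exact. Its last term is $Z^mX$, and its other terms lie in $\mathsf E$. Apply $(**)$. ∎

The next lemma is the only place where the pseudo-dualizing conditions are used.

**Lemma 3.**

(a) *Let $X$ be an injective resolution of a cofree comodule. Let $Y\to\Psi X$ be a quasi-isomorphism, with $Y$ a bounded above complex of projectives. Then the adjoint map $\Phi Y\to X$ is a quasi-isomorphism.*

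(b) *Let $Y$ be a projective resolution of a free contramodule. Let $\Phi Y\to X$ be a quasi-isomorphism, with $X$ a bounded below complex of injectives. Then the adjoint map $Y\to\Psi X$ is a quasi-isomorphism.*

*Proof.* Let $N$ be a quasi-finite comodule and $M$ a finite-dimensional one. For right $D$-comodules and left $C$-comodules respectively, we have
$$M\odot_D\operatorname{Hom}_k(N,V)\cong\operatorname{Hom}_k(\operatorname{Hom}_D(M,N),V),$$
$$\operatorname{Hom}_C(M,N\otimes V)\cong\operatorname{Hom}_C(M,N)\otimes V.$$
The second isomorphism is clear. The first sends $m\otimes g$ to $(f\mapsto gf(m))$. To see that it is an isomorphism, apply $\operatorname{Hom}_k(-,V)$ to the equalizer
$$\operatorname{Hom}_D(M,N)\to\operatorname{Hom}_k(M,N)\rightrightarrows\operatorname{Hom}_k(M,N\otimes D).$$
Since $\dim M<\infty$, the result is the coequalizer defining the contratensor product.

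As functors of $V$, both right-hand sides are finite sums of copies of $V$. Now write an arbitrary comodule $M$ as the union of its finite-dimensional subcomodules, and pass to colimits or limits. We obtain, for every $M$:

1. $M\odot_D\operatorname{Hom}_k(N,V)$ commutes with direct sums in $V$, and $(M\odot_DN^*)^*\cong\operatorname{Hom}_D(M,N)$;
2. $\operatorname{Hom}_C(M,N\otimes V)$ commutes with products in $V$.

In each part of the lemma, the complexes $X,Y$ together with the given quasi-isomorphism are unique up to homotopy equivalence. So it suffices to test one choice.

(a) Take $X=C\otimes V$ and $Y=\operatorname{Hom}_k(I,V)$, with the map to $\Psi X=\operatorname{Hom}_k(L,V)$ induced by $u$. The adjoint map is
$$L\odot_D\operatorname{Hom}_k(I,V)\to C\otimes V,\qquad x\otimes g\mapsto\pm\sum x_{(-1)}\otimes g(u(x_{(0)})),$$
with the Koszul sign. By (1) and the boundedness of $L$, it is a direct sum of copies of the map for $V=k$. Again by (1), the linear dual of that map is the homothety map $C^*\to\operatorname{Hom}_D(L,I)$, which is a quasi-isomorphism.

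(b) Take $Y=\operatorname{Hom}_k(D,V)$ and $X=I'\otimes V$, with the map $u'\otimes1$ from $\Phi Y=L\otimes V$. The adjoint map is
$$\operatorname{Hom}_k(D,V)\to\operatorname{Hom}_C(L,I'\otimes V),\qquad g\mapsto\Big(x\mapsto\sum u'(x_{(0)})\otimes g(x_{(1)})\Big).$$
For $V=k$ this is the other homothety map. By (2), it is a quasi-isomorphism whenever $V$ is a product of copies of $k$. Every $V$ is a summand of such a product, namely $V^{**}$. ∎

## 4. Proof of the theorem

Choose $n\ge|l_1|,|l_2|$ such that $L$ lies in degrees $[-n,n]$. Then $\Phi$ and $\Psi$ also lie in these degrees.

### Step 1. Exact resolutions

The coaction $M\to C\otimes M$ is a monomorphism between exact endofunctors of $\mathsf A$. So its cokernel $\Omega M$ is exact in $M$. Splicing the sequences
$$0\to\Omega^iM\to C\otimes\Omega^iM\to\Omega^{i+1}M\to0$$
gives the cobar resolution $\mathrm{Id}\to J$, with $J^iM=C\otimes\Omega^iM$. Its terms are exact functors with injective values.

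Dually, the contraaction $\operatorname{Hom}_k(D,Y)\to Y$ gives the bar resolution $P\to\mathrm{Id}$ on $\mathsf B$. Its terms are exact functors with projective values.

Short exact sequences of injectives split, and so do those of projectives. Hence $\Psi J$ and $\Phi P$ are complexes of exact functors. On single objects they compute $\mathbf R\Psi$ and $\mathbf L\Phi$.

### Step 2. The two functors

Define
$$R=\tau_{\le n}(\Psi J),\qquad T=\tau_{\ge-n}(PR)\qquad\text{on }\mathsf E,$$
$$Q=\tau_{\ge-n}(\Phi P),\qquad S=\tau_{\le n}(JQ)\qquad\text{on }\mathsf F.$$
All four complexes lie in degrees $[-n,n]$. By (III) and (IV), none of the truncations removes any cohomology. So all four consist of exact functors, by Lemma 2(a). By Lemma 2(b), again with (III) and (IV), the terms of $T$ take values in $\mathsf F$ and those of $S$ take values in $\mathsf E$. Lemma 1 gives triangulated functors
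$$T\colon\mathbf D^\star(\mathsf E)\to\mathbf D^\star(\mathsf F),\qquad S\colon\mathbf D^\star(\mathsf F)\to\mathbf D^\star(\mathsf E).$$

For degree reasons, $PR\to R$ factors through $T$, and $Q\to JQ$ factors through $S$. We obtain chains of quasi-isomorphisms
$$PR\to T\to R\to\Psi J,\qquad \Phi P\to Q\to S\to JQ.$$
Likewise, the augmentations factor as $\Psi\to R\to\Psi J$ and $\Phi P\to Q\to\Phi$.

### Step 3. Dimension shifting

Let $\Phi T\to J$ be adjoint to $T\to\Psi J$. We claim that the composite
$$e\colon QT\to\Phi T\to J$$
is a quasi-isomorphism of complexes of functors on $\mathsf E$.

First let $E$ be cofree. The composite $\Phi PTE\to QTE\xrightarrow{e}JE$ is adjoint to the quasi-isomorphism $PTE\to TE\to\Psi JE$. So it is a quasi-isomorphism by Lemma 3(a). Its first arrow is a quasi-isomorphism by $(*)$, because $TE$ is a bounded complex over $\mathsf F$. Hence $e_E$ is a quasi-isomorphism.

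Thus the cone $W$ of $e$ is a bounded below complex of exact functors $\mathsf E\to\mathsf A$ that is acyclic on cofree comodules. For any $E\in\mathsf E$, the sequence $0\to E\to C\otimes E\to\Omega E\to0$ lies in $\mathsf E$ by (I). The long exact sequences give
$$H^iW(E)\cong H^{i-1}W(\Omega E)\cong H^{i-2}W(\Omega^2E)\cong\cdots.$$
These groups vanish because $W$ is bounded below. The claim follows.

### Step 4. The functors are mutually inverse

By $(*)$ and Step 3, we have quasi-isomorphisms
$$ST\longrightarrow JQT\xrightarrow{\ Je\ }JJ\longleftarrow\mathrm{Id}_{\mathsf E}.$$
Both $ST$ and $\mathrm{Id}_{\mathsf E}$ vanish in degrees $>2n$, so these maps induce quasi-isomorphisms
$$ST\longrightarrow\tau_{\le2n}(JJ)\longleftarrow\mathrm{Id}_{\mathsf E}.$$
Since $JJE$ is an injective resolution of $E$, Lemma 2 shows that the middle term is a bounded complex of exact functors $\mathsf E\to\mathsf E$. By Lemma 1, $ST\cong\mathrm{Id}$ on $\mathbf D^\star(\mathsf E)$.

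The other composite is treated dually. Let $h\colon P\to\Psi S\to RS$, where the first arrow is adjoint to $\Phi P\to S$. Lemma 3(b), applied to $\Phi PF\to SF\to JSF$, shows that $h_F$ is a quasi-isomorphism for free $F$. The cone of $h$ is a bounded above complex of exact functors. So dimension shifting along $\operatorname{Hom}_k(D,F)\to F$ shows that $h$ is a quasi-isomorphism on all of $\mathsf F$.

The quasi-isomorphisms
$$\mathrm{Id}_{\mathsf F}\longleftarrow PP\xrightarrow{\ Ph\ }PRS\longrightarrow TS$$
then give quasi-isomorphisms $\mathrm{Id}_{\mathsf F}\leftarrow\tau_{\ge-2n}(PP)\to TS$. By Lemmas 2 and 1, $TS\cong\mathrm{Id}$ on $\mathbf D^\star(\mathsf F)$. ∎

## 5. Complements

### 5.1. $T$ and $S$ are the derived functors

For any complex $X$ over $\mathsf E$, the complex $TX$ is obtained as follows. One resolves $X$ by the complexes of injectives $J^iX$, applies $\Psi$, replaces the result by a finite complex of complexes over $\mathsf F$, and totalizes. This is the recipe of [P2, Appendix A], carried out with one particular choice of resolutions.

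The choice of $n$ does not matter. For $m\ge n$, apply Lemma 1 to the quasi-isomorphisms
$$T_n\longleftarrow\tau_{\ge-m}P\tau_{\le n}\Psi J\longrightarrow T_m.$$

The name "derived functor" can also be justified without reference to any recipe.

**Proposition.** *For every $\star$, the composite $\mathbf D^\star(\mathsf E)\xrightarrow{T}\mathbf D^\star(\mathsf F)\to\mathbf D^\star(\mathsf B)$ is the right derived functor of $\Psi\colon\mathbf K^\star(\mathsf E)\to\mathbf D^\star(\mathsf B)$, in the sense of the usual universal property. Dually, $S$ gives the left derived functor of $\Phi$.*

*Proof.* By Lemma 1, the composite is isomorphic to $R$. Let $\eta\colon\Psi\to R$ be the map from Step 2. Suppose given a functor $G\colon\mathbf D^\star(\mathsf E)\to\mathbf D^\star(\mathsf B)$ and a morphism $\alpha\colon\Psi\to G$ of functors on $\mathbf K^\star(\mathsf E)$. We must find a unique $\beta\colon R\to G$ with $\beta\eta=\alpha$.

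Put $J'=\tau_{\le2n+2}J$. By Lemmas 2 and 1, the map $j\colon\mathrm{Id}\to J'$ is invertible on $\mathbf D^\star(\mathsf E)$. The complexes $\Psi J'$ and $\Psi J$ agree in degrees $\le n+1$. So there is an inclusion $r\colon R\to\Psi J'$ with $r\eta=\Psi j$. Then
$$\beta_X=G(j_X)^{-1}\circ\alpha_{J'X}\circ r_X$$
satisfies $\beta\eta=\alpha$.

For uniqueness, recall that quasi-isomorphisms between bounded below complexes of injectives are homotopy equivalences, and so are preserved by $\Psi$. The map $\eta_{J'}r\colon R\to RJ'$, followed by the quasi-isomorphism $RJ'\to\Psi JJ'\to\Psi JJ$, equals the quasi-isomorphism $R\to\Psi J\to\Psi JJ$. So $\eta_{J'}r$ is a quasi-isomorphism, and by Lemma 1 it becomes invertible in $\mathbf D^\star(\mathsf B)$. Hence $\alpha$ determines $\beta_{J'X}$. It then determines $\beta_X$, because $j_X$ is invertible. ∎

### 5.2. The main diagram

The diagram in [P1, §1.6] displays the theorem for two particular pairs $(\mathsf E,\mathsf F)$. We recover it for any fixed values of the parameters. As in [P1], we quote three background results that do not involve $L$. Each has a dual for contramodules.

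- Every complex of comodules admits a quasi-isomorphism to a homotopy injective complex of injectives [P6, §§2.4, 5.5]. Together with its dual, this gives adjoint functors $\mathbf L\Phi\dashv\mathbf R\Psi$ between $\mathbf D(\mathsf B)$ and $\mathbf D(\mathsf A)$.
- The quotient functor from $\mathbf K(\mathsf A)$ to the coderived category has a right adjoint, which identifies $\mathbf D^{\mathrm{co}}(\mathsf A)$ with $\mathbf K(\mathsf A_{\mathrm{inj}})$ [P6, Theorem 4.4].
- If $\mathsf E$ satisfies (I), then $\mathbf D(\mathsf E)$ has a t-structure of the derived type with heart $\mathsf A$ [PS, Proposition 5.5].

Let $L$ lie in degrees $[-d_1,d_2]$, where $d_1+d_2\ge0$. Fix $l_1\ge d_1$ and $l_2\ge d_2$.

**The Bass and Auslander classes.** The Bass class $\mathsf E_{l_1}$ consists of the comodules $E$ such that $H^i\mathbf R\Psi E=0$ for $i>l_1$ and the counit $\mathbf L\Phi\,\mathbf R\Psi E\to E$ is invertible. The Auslander class $\mathsf F_{l_1}$ is defined dually. Conditions (I) and (II) follow from Lemma 3 and long exact sequences.

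To check (III), let $E\in\mathsf E_{l_1}$. Represent $\mathbf R\Psi E$ by a complex $Y$ in degrees $[-d_2,l_1]$ whose terms are projective, except possibly $F=Y^{-d_2}$. Let $Y'\subset Y$ consist of the terms of degree $>-d_2$. The unit is invertible on $Y$ by the triangle identity, and on $Y'$ by Lemma 3. So it is invertible on $Y/Y'=F[d_2]$.

In the triangle $\Phi Y'\to E\to(\mathbf L\Phi F)[d_2]$, the first term lies in degrees $>-d_1-d_2$. Hence $H^i\mathbf L\Phi F=0$ for $i<-d_1$, and $F\in\mathsf F_{l_1}$. This proves (III), and (IV) is dual.

**The minimal classes.** Assume (II). By Lemma 2(b), condition (III) says exactly that for every $E\in\mathsf E$,

- $H^i\Psi JE=0$ for $i>l_1$, and
- the terms of $\tau_{\ge-l_2}P\tau_{\le l_1}\Psi JE$ lie in $\mathsf F$.

Condition (IV) has the dual form. In this form, (I)–(IV) pass to intersections of pairs. Since $(\mathsf E_{d_1},\mathsf F_{d_1})$ is one pair with parameters $(d_1,l_2)$, there is a smallest such pair $(\mathsf E^{l_2},\mathsf F^{l_2})$.

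**The diagram.** The inclusions and the theorem give
$$\begin{array}{ccccccccc}
\mathbf K(\mathsf A)&\to&\mathbf D^{\mathrm{co}}(\mathsf A)&\to&\mathbf D(\mathsf E^{l_2})&\to&\mathbf D(\mathsf E_{l_1})&\to&\mathbf D(\mathsf A)\\
&&&&\downarrow\simeq&&\downarrow\simeq\\
\mathbf K(\mathsf B)&\to&\mathbf D^{\mathrm{ctr}}(\mathsf B)&\to&\mathbf D(\mathsf F^{l_2})&\to&\mathbf D(\mathsf F_{l_1})&\to&\mathbf D(\mathsf B).
\end{array}$$
For a common $n$ the square commutes strictly, because the formula for $T$ does not mention $\mathsf E$ or $\mathsf F$.

In every category of the top row, morphisms into a homotopy injective complex of injectives are homotopy classes of chain maps. So homotopy injective resolution is a fully faithful right adjoint to each composite ending in $\mathbf D(\mathsf A)$. These composites are therefore Verdier quotient functors. The bottom row is dual.

Finally, each vertical equivalence places the two t-structures, with hearts $\mathsf A$ and $\mathsf B$, on a single triangulated category.

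## References

[De] P. Deligne, *La formule de dualité globale*, SGA 4, Exposé XVIII, Lecture Notes in Math. 305, Springer, 1973.

[P1] L. Positselski, *Pseudo-dualizing complexes of bicomodules and pairs of t-structures*, arXiv:1907.03364.

[P2] L. Positselski, *Pseudo-dualizing complexes and pseudo-derived categories*, Rend. Sem. Mat. Univ. Padova 143 (2020), 153–225; arXiv:1703.04266.

[P3] L. Positselski, *Dedualizing complexes and MGM duality*, J. Pure Appl. Algebra 220 (2016); arXiv:1503.05523.

[P4] L. Positselski, *Dedualizing complexes of bicomodules and MGM duality over coalgebras*, Algebr. Represent. Theory 21 (2018).

[P5] L. Positselski, *Pseudo-dualizing complexes of torsion modules and semi-infinite MGM duality*, arXiv:2511.04571.

[P6] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011); arXiv:0905.2621.

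[P7] L. Positselski, *Contramodules*, Confluentes Math. 13 (2021).

[PS] L. Positselski and J. Šťovíček, *∞-tilting theory*, Pacific J. Math. 301 (2019).

[Ta] M. Takeuchi, *Morita theorems for categories of comodules*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).
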